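\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ord}{\operatorname{ord}}
\allowdisplaybreaks

\begin{document}

\title[Hecke-Rogers identities of rank type]
{The Classification of Two-variable\\ Hecke-Rogers Identities of Rank Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan showed that three universal mock theta functions, each of the form
$\sum A_n/((zq;q)_n(z^{-1}q;q)_n)$, become Hecke-Rogers series when multiplied by a theta function. We determine every $q$-hypergeometric sequence $A_n$ for which such an identity exists, allowing any theta multiplier and any number of summation variables. Apart from rational factors, which we describe exactly, there are $27$ sporadic sequences and two one-parameter families. The identities are obtained by telescoping. The proof that there are no others uses $q$-difference equations at roots of unity.
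\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find all identities of the same shape as the following three, which are due to Garvan \cite[Theorem 1.1]{Ga15}.
\begin{align}
(zq,z^{-1}q,q)_\infty R(z,q)
&=\sum_{k\in\Z}\sum_{j\ge0}(-z)^k q^{\binom{|k|+1}{2}+3j|k|+j(3j+1)}(1-q^{4j+2|k|+2}),
\label{eq:GR}\\
(1+z)(zq,z^{-1}q,q)_\infty H(z,q)
&=\sum_{k\ge1}\sum_{j\in\Z}(-1)^{j+k-1}(z^k+z^{1-k})q^{\binom k2+(2k-1)|j|+j^2},
\label{eq:GH}\\
(zq^2,z^{-1}q^2,q^2;q^2)_\infty K(z,q)
&=\sum_{k\in\Z}\sum_{j\ge0}(-1)^{j+k}z^kq^{k^2+(2j+1)|k|+\binom{j+1}2}.
\label{eq:GK}
\end{align}
We have arranged the right sides by powers of $z$, as in the proofs in \cite{Ga15}. We write $(a)_n=(a;q)_n=\prod_{0\le i<n}(1-aq^i)$ and $(a,b,\dots)_n=(a)_n(b)_n\cdots$. For a sequence $A=(A_n)$ let
\begin{equation}
F_A(z)=\sum_{n=0}^\infty\frac{A_n}{(zq)_n(z^{-1}q)_n}.
\label{eq:F}
\end{equation}
The universal mock theta functions $R(z,q)$, $H(z,q)$ and $K(z,q^{1/2})$ are the cases
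\[
A_n=q^{n^2},\qquad A_n=(-1;q)_n\,q^{n(n+1)/2},\qquad A_n=(-1)^n(q^{1/2})_n\,q^{n^2/2}.
\]

Ji and Zhao \cite{JZ} derived \eqref{eq:GR}--\eqref{eq:GK} from a conjugate Bailey pair based on an identity of Warnaar \cite{Wa}. They also embedded them in infinite families in which $A_n$ is a multiple sum. Bradley-Thrush \cite{BT} expanded the product of a theta function and a general Lambert series, and Garvan \cite{Ga20} gave three more identities for $R(z,q)$ with other theta multipliers. These papers construct identities. Here we give a condition on $A_n$ that is both necessary and sufficient for an identity to exist.

We need some definitions. Let $\K$ be the algebraic closure of $\C(q)$ in the field of Puiseux series. Its elements are functions of small $q>0$. Analytic statements refer to an interval $0<q<q_0$, which we may shrink finitely many times. A \emph{monomial} is an element $cq^\alpha$ with $c\in\C^*$ and $\alpha\in\Q$. A sequence $A_n\in\K$ is \emph{$q$-hypergeometric} if, for some $\rho\in\K(u)$ and all large $n$,
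\[
A_n\ne0\qquad\text{and}\qquad A_{n+1}/A_n=\rho(q^n).
\]

A \emph{Hecke series} is a finite linear combination, with arbitrary functions of $q$ as coefficients, of sums
\begin{equation}
\sum_{\bn\in\mathcal C}P(\bn)\,\bc^{\bn}z^{\ell(\bn)}q^{Q(\bn)}.
\label{eq:hecke}
\end{equation}
Here $\mathcal C$ is the set of integer points of a rational polyhedron in $\mathbb R^d$, for any $d\ge0$, and $\bc\in(\C^*)^d$. The polynomials $P\in\C[\bn]$, $\ell\in\Z[\bn]$ and $Q\in\Q[\bn]$ satisfy $\deg\ell\le1$ and $\deg Q\le2$. We require the sum to converge absolutely for all $z\neq0$, and to do so also when $P$ is replaced by any other polynomial. Roots of unity in $\bc$ account for signs and congruence conditions.

An \emph{elementary product} $\Pi(z)$ is a finite product of factors $(1-wz)^{\pm1}$ with $w$ a monomial. A \emph{theta multiplier} is a function $\Pi(z)\Theta(z)$, where $\Pi$ is elementary, $\Theta\ne0$ is meromorphic on $\C^*$, and
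\[
\Theta(q^{\beta_0}z)=w_0z^{\alpha_0}\Theta(z)
\]
for a monomial $w_0$, an integer $\alpha_0$ and a positive integer $\beta_0$. This covers the multipliers in \eqref{eq:GR}--\eqref{eq:GK} and those of \cite{Ga20}. Finally, let
\[
\mathcal E=\{q,\,-q,\,q^{1/2},\,-q^{1/2}\},
\]
and let $\mathcal R$ be the ring of those $r\in\K(u)$ whose poles, other than $0$ and $\infty$, lie in $\pm q^{\Z/2}$.

\begin{theorem}\label{thm:main}
Let $A_n$ be $q$-hypergeometric with $\sum|A_n|<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(zq,z^{-1}q,q)_\infty F_A(z)$ is a Hecke series.
\item[(b)] The product of $F_A(z)$ and some theta multiplier is a Hecke series.
\item[(c)] $A_n=r(q^n)B_n$ for all large $n$, where $r\in\mathcal R$ and $B_n$ is one of
\begin{align*}
&\text{\rm I.}&&\prod_{e\in S}(e)_n,&& S\subseteq\mathcal E,\\
&\text{\rm II.}&&q^{(2-|S|)\binom n2}\prod_{e\in S}(-e)^{-n}(e)_n,&& S\subseteq\mathcal E,\ |S|\le2,\\
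&\text{\rm III.}&&(a,b)_n,&& ab\in q^{\Z},\\
&\text{\rm IV.}&&\frac{(q)_{2n}}{(a,b)_n},&& ab\in q^{\Z}.
\end{align*}
Here $a$ and $b$ are monomials different from $1,q^{-1},q^{-2},\dots$.
\end{enumerate}
\end{theorem}

There are $16$ sequences of type I and $11$ of type II. Garvan's functions belong to type II, with $S=\emptyset$, $\{-q\}$ and $\{q^{1/2}\}$. The proof that (c) implies (a) is constructive, and it starts from the next theorem, which contains \eqref{eq:GR}--\eqref{eq:GK}. Let
\begin{equation}
\Omega_p(x)=\sum_{j=0}^\infty(-x)^jp^{\binom j2}\frac{1-x^2p^{2j+1}}{(1-ax)(1-bx)}
\prod_{i=1}^j\frac{(xp^i-a)(xp^i-b)}{(1-axp^i)(1-bxp^i)},
\label{eq:Omega}
\end{equation}
regarded as a formal power series in $x$.

\begin{theorem}\label{thm:ids}
In each of the following cases, with any $a$ and $b$ for which $\sum|A_n|<\infty$, we have
\begin{equation}
(zq,z^{-1}q,q)_\infty F_A(z)=\sum_{k\in\Z}\sum_{m=0}^\infty(-1)^{m+k}f_m\,z^kq^{\binom{m+|k|+1}2}.
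\label{eq:master}
\end{equation}
\begin{enumerate}
\item[(i)] $A_n=q^n(a,b)_n$ and $\sum f_mx^m=\Omega_q(x)$.
\item[(ii)] $A_n=q^n\prod_{i=0}^{n-1}(q^i-a)(q^i-b)$ and $\sum f_mx^m=\Omega_{1/q}(x)$.
\item[(iii)] $A_n=q^n(q)_{2n}/(aq,bq)_n$ and
\begin{equation}
f_m=\sum_{j=0}^m(-1)^{m-j}q^{\binom{m+1}2-\binom j2}d_j\prod_{i=j+1}^m\frac{(q^i-a)(q^i-b)}{(1-aq^i)(1-bq^i)},
\label{eq:fm}
\end{equation}
where $d_0=1$ and $d_j=\dfrac{(1+q^j)(1-a)(1-b)}{(1-aq^j)(1-bq^j)}$ for $j\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The ingredients of Theorem \ref{thm:ids} are known in other forms, and the main contribution of this paper is Theorem \ref{thm:main}. The expansion \eqref{eq:master} amounts to Bailey inversion together with the conjugate Bailey pair in \cite{JZ}. The series \eqref{eq:Omega} is of Rogers-Fine type, and \eqref{eq:fm} is equivalent to a case of a Bailey pair of Andrews \cite{An} and Andrews and Hickerson \cite{AH}. In (ii), $F_A$ is the rank generating function for overpartition pairs studied in \cite{BLO}. We give direct proofs.
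\end{remark}

For $R$, $H$ and $K$ the ratio $A_{n+1}/A_n$ tends to $0$. In the list of Theorem \ref{thm:main} this happens only for type II with $|S|\le1$. Thus just one function has to be added to Garvan's, namely
\[
V(z,q)=\sum_{n=0}^\infty\frac{(-1)^n(q)_nq^{n(n-1)/2}}{(zq)_n(z^{-1}q)_n}.
\]

\begin{cor}
Let $A_n$ be $q$-hypergeometric with $A_{n+1}/A_n\to0$. Then some theta multiplier turns $F_A$ into a Hecke series if and only if $A_n=r(q^n)B_n$ for all large $n$, where $r\in\mathcal R$ and $F_B$ is one of $R(z,q)$, $H(z,q)$, $K(z,\pm q^{1/2})$ and $V(z,q)$.
\end{cor}

For instance, $A_n=t^nq^{n^2}$ with $t\in\K^*$ admits an identity if and only if $t\in q^{\Z}$. The sequences $q^{n(n+1)/2}$ and $q^{2n^2}$ admit none. The identity for $V$ is a triple sum. With $N=i+j+|k|$ it reads
\begin{equation}
(zq,z^{-1}q,q)_\infty V(z,q)=\sum_{k\in\Z}\sum_{i,j\ge0}(-1)^Nz^kq^{\binom{N+1}2-i(j+1)}(1+q^{N+1}).
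\label{eq:V}
\end{equation}
An example of type I, with $S=\mathcal E$, is
\begin{multline}
(zq,z^{-1}q,q)_\infty\sum_{n=0}^\infty\frac{(q)_{2n}q^n}{(zq)_n(z^{-1}q)_n}\\
=\sum_{k\in\Z}\sum_{m\ge0}\sum_{|j|\le m}(-1)^{j+k}z^kq^{\binom{|k|+1}2+m|k|+2m(m+1)-j(3j+1)/2}.
\label{eq:E4}
\end{multline}

Theorem \ref{thm:ids} is proved in Section \ref{sec:ids}. In Theorem \ref{thm:main} it is clear that (a) implies (b). Section \ref{sec:suff} shows that (c) implies (a), and Sections \ref{sec:qdiff}--\ref{sec:poles} show that (b) implies (c).

\section{Three identities with two free parameters}\label{sec:ids}

In this section we prove Theorem \ref{thm:ids} and derive the special cases above. Let
\[
\phi_n(z)=\frac1{(zq)_n(z^{-1}q)_n},\qquad \psi_n(z)=\frac{\phi_n(z)}{1-z}.
\]
Then
\begin{align}
\phi_{n-1}(z)&=(1-zq^n)(1-z^{-1}q^n)\,\phi_n(z),\label{eq:rec}\\
\psi_n(qz)&=\frac{q^n-z}{1-zq^{n+1}}\,\psi_n(z).\label{eq:shift}
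\end{align}
We use \eqref{eq:rec} to define $\phi_n$ for $n<0$. For $n\ge0$ the $q$-binomial theorem gives
\begin{equation}
\psi_n(x)=\frac{(-x)^nq^{-\binom{n+1}2}}{(xq^{-n})_{2n+1}}
=(-x)^nq^{-\binom{n+1}2}\sum_{i=0}^\infty\frac{(q^{2n+1})_i}{(q)_i}x^iq^{-ni}.
\label{eq:psi}
\end{equation}
Hence every sequence $A$ determines a formal power series
\begin{equation}
\hat f_A(x)=\sum_{n=0}^\infty A_n\psi_n(x)=\sum_{m=0}^\infty f_mx^m.
\label{eq:fhat}
\end{equation}

\begin{prop}\label{prop:master}
If $\sum|A_n|<\infty$, then \eqref{eq:master} holds with $f_m$ defined by \eqref{eq:fhat}.
\end{prop}

\begin{proof}
Let $k\ge0$. By Euler's expansion of $(y)_\infty$, the coefficient of $z^{\pm k}$ in $(zq^{n+1},z^{-1}q^{n+1},q)_\infty$ is
\[
(-1)^kq^{\binom{k+1}2+nk}\sum_{j\ge0}\frac{q^{j^2+j+2nj+jk}}{(q)_j}(q^{j+k+1})_\infty .
\]
We expand the last product in the same way, with summation index $i-j$. The sum becomes
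\[
\sum_{i\ge0}(-1)^iq^{\binom{i+1}2+ik}\sum_{j=0}^i\frac{(-1)^jq^{\binom{j+1}2+2nj}}{(q)_j(q)_{i-j}}
=\sum_{i\ge0}(-1)^iq^{\binom{i+1}2+ik}\frac{(q^{2n+1})_i}{(q)_i}.
\]
Since
\[
\tbinom{n+i+k+1}2-\tbinom{n+1}2-ni=\tbinom{k+1}2+nk+\tbinom{i+1}2+ik,
\]
comparison with \eqref{eq:psi} proves \eqref{eq:master} when $A$ has a single nonzero term. The sum over $i$ and $k$ converges absolutely, with a bound independent of $n$. We may therefore multiply by $A_n$ and sum over $n$.
\end{proof}

It remains to compute $\hat f_A$ in the three cases. We write $u=q^n$.

\subsubsection*{Case (i)}
Let $s_n=(a,b)_n(u-x)\psi_n(x)$. Then $s_0=1$ and $s_{n+1}=-x(a,b)_{n+1}\psi_n(x)/(1-qxu)$. We claim that
\[
A_n\bigl((1-ax)(1-bx)\psi_n(x)+x(qx-a)(qx-b)\psi_n(qx)\bigr)=(1-qx^2)(s_n-s_{n+1}).
\]
By \eqref{eq:shift} this reduces to
\begin{multline*}
u\bigl((1-ax)(1-bx)(1-qxu)+x(qx-a)(qx-b)(u-x)\bigr)\\
=(1-qx^2)\bigl((u-x)(1-qxu)+x(1-au)(1-bu)\bigr).
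\end{multline*}
Both sides are quadratic in $u$, and they agree at $u=0$, $x$ and $1/(qx)$. Summing over $n$, we obtain
\[
(1-ax)(1-bx)\hat f_A(x)+x(qx-a)(qx-b)\hat f_A(qx)=1-qx^2 .
\]
Iteration gives $\hat f_A=\Omega_q$.

\subsubsection*{Case (ii)}
The coefficient of $x^m$ in the identity just proved is rational in $q$, so we may replace $q$ by $1/q$. By \eqref{eq:psi} this multiplies $\psi_n$ by $q^{n(n+1)}$. The result is (ii).

\subsubsection*{Case (iii)}
By \eqref{eq:psi} we have $f_m=\sum_{n=0}^mt_{m,n}$, where
\[
t_{m,n}=\frac{(-1)^nq^{\binom{n+1}2-mn}(q)_{m+n}}{(q)_{m-n}(aq,bq)_n}.
\]
Let $m\ge1$, $y=q^m$ and $s_n=t_{m,n}(1-au)(1-bu)/(u(1-yu))$. Then
\[
t_{m-1,n}=\frac{u-y}{1-yu}\,t_{m,n},\qquad s_{n+1}=\frac{y-u}{yu}\,t_{m,n}.
\]
It follows that
\[
(1-ay)(1-by)t_{m,n}+y(y-a)(y-b)t_{m-1,n}=y(1-y^2)(s_n-s_{n+1}).
\]
Indeed, after division by $t_{m,n}/(1-yu)$ both sides are linear in $u$ and agree at $u=y^{\pm1}$. Summing over $0\le n\le m$, we find that
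\[
(1-ay)(1-by)f_m+y(y-a)(y-b)f_{m-1}=y(1+y)(1-a)(1-b).
\]
The solution with $f_0=1$ is \eqref{eq:fm}. This proves Theorem \ref{thm:ids}.

\medskip
Now take $b=0$ in (ii). For $a=0$, $-1$ and $q^{-1/2}$ the series $\Omega_{1/q}(x)$ is, respectively,
\begin{gather*}
\sum_{j\ge0}(-1)^jx^{3j}q^{-j(3j+1)/2}(1-x^2q^{-2j-1}),\\
\frac1{1+x}\sum_{j\in\Z}(-1)^jx^{2|j|}q^{-j^2},\qquad\qquad\sum_{j\ge0}x^jq^{-j(j+1)/4}.
\end{gather*}
The first gives \eqref{eq:GR}, and the third gives \eqref{eq:GK} after $q\mapsto q^2$. The second gives \eqref{eq:GH}, because for $k\ge1$ the coefficient of $z^k$, and of $z^{1-k}$, in $1+z$ times \eqref{eq:master} is
\[
\sum_{m\ge0}(-1)^{m+k-1}(f_m+f_{m-1})q^{\binom{m+k}2},\qquad f_{-1}=0.
\]
For $a=1/q$ the series is
\[
(1-x)\sum_{j\ge0}x^{2j}q^{-j^2-j}\left(\frac1{1-xq^{-j}}+\frac{xq^{-j-1}}{1-xq^{-j-1}}\right)
=(1-x)\sum_{i,j\ge0}x^{i+j}q^{-i(j+1)},
\]
which gives \eqref{eq:V}. Equation \eqref{eq:E4} is (iii) with $a=b=0$.

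\section{Hecke-Rogers identities for the four types}\label{sec:suff}

In this section we show that (c) implies (a). Call a power series in $x$ \emph{admissible} if it is a finite $\K$-linear combination of sums $\sum_{\bn\in\mathcal C}\bc^{\bn}x^{\ell(\bn)}q^{Q(\bn)}$, with notation as in \eqref{eq:hecke}, such that $\ell\ge0$ on $\mathcal C$ and
\begin{equation}
\sum_{\bn\in\mathcal C}|P(\bn)\bc^{\bn}|\,q^{Q(\bn)+\binom{\ell(\bn)+1}2}<\infty
\qquad\text{for every polynomial }P.
\label{eq:adm}
\end{equation}
For $m,k\ge0$ we have
\begin{equation}
\tbinom{m+k+1}2\ge\tbinom{m+1}2+\tbinom{k+1}2.
\label{eq:super}
\end{equation}
So by Proposition \ref{prop:master}, (a) holds whenever $\hat f_A$ is admissible.

Let $Tg(x)=g(qx)$. By \eqref{eq:super}, admissibility is preserved by $T$, by multiplication by $x$ or by an elementary product, and by
\[
(1+qxT)^{-1}=\sum_{k\ge0}(-x)^kq^{\binom{k+1}2}T^k .
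\]
In particular each $\psi_n$ is admissible, so we are free to alter finitely many terms of $A$.

\begin{prop}\label{prop:closure}
Suppose that $\hat f_A$ is admissible, that $r\in\mathcal R$ is finite at $0$, and that $A'_n=r(q^n)A_n$ for large $n$. Then $\hat f_{A'}$ is admissible.
\end{prop}

\begin{proof}
It suffices to treat $r=u$ and $r=1/(1-eu)$ with $e^2\in q^{\Z}$. Equation \eqref{eq:shift} says that
\[
(T+x)\psi_n=q^n(1+qxT)\psi_n .
\]
For $r=u$ this gives $\hat f_{A'}=(1+qxT)^{-1}(T+x)\hat f_A$, which is admissible.

For $r=1/(1-eu)$ we may assume that $A_n=A'_n=0$ for $n<n_0$, where $n_0$ is large and $|eq^{n_0}|<1$. Then
\[
(1+qxT)\hat f_A=\bigl((1-ex)-e(1-qx/e)T\bigr)\hat f_{A'} .
\]
Since $e^2\in q^{\Z}$, the product $\Pi(x)=(ex)_\infty/(qx/e)_\infty$ is elementary. The last equation becomes
\[
(1-eT)(\Pi\hat f_{A'})=\frac{\Pi}{1-ex}(1+qxT)\hat f_A .
\]
The right side is admissible and divisible by $x^{n_0}$. We may therefore impose $\ell(\bn)\ge n_0$ in each of the sums representing it. Applying $\sum_{k\ge0}e^kT^k$ then preserves \eqref{eq:adm}. Hence $\Pi\hat f_{A'}$ is admissible, and so is $\hat f_{A'}$.
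\end{proof}

\begin{prop}\label{prop:base}
Suppose that $a,b\in\{0\}\cup\pm q^{\Z/2}$, or that $a$ and $b$ are monomials with $ab\in q^{\Z}$. In case {\rm(ii)} of Theorem \ref{thm:ids} suppose also that $|qab|<1$. Then $\hat f_A$ is admissible in all three cases of that theorem.
\end{prop}

\begin{proof}
Let $c=a$ under the first hypothesis and $c=b$ under the second, and let $p=q^{\pm1}$. Either $a=c=0$ or $ac\in q^{\Z}$. Accordingly,
\begin{equation}
\prod_{i=1}^j\frac{xp^i-a}{1-cxp^i}=x^jp^{\binom{j+1}2}
\quad\text{or}\quad(-a)^j\,\frac{\Pi(xp^j)}{\Pi(x)},
\label{eq:tel}
\end{equation}
with $\Pi$ elementary and independent of $j$. The same holds with $a$ and $b$ interchanged. Therefore
\[
\Omega_p(x)=\Pi_1(x)\sum_{j\ge0}\gamma^jx^{\kappa j}p^{\kappa\binom{j+1}2-j}\,\Pi_2(xp^j).
\]
Here $\Pi_1$ and $\Pi_2$ are elementary, $\kappa-1$ is the number of zeros among $a,b$, and $\gamma$ is a monomial, equal to $-ab$ when $\kappa=1$.

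We discard $\Pi_1$ and expand $\Pi_2$ by geometric series. Apart from $P$, a term of degree $k$ in this expansion contributes to \eqref{eq:adm} at most
\begin{align*}
&|\gamma|^jC^kq^{\binom{j+k+1}2}&&\text{if }p=q,\\
&|q\gamma|^jC^kq^{\binom\kappa2j^2+(\kappa-1)jk+\binom{k+1}2}&&\text{if }p=1/q,
\end{align*}
where $C$ is independent of $j$ and $k$. The number of such terms is polynomially bounded in $k$. So \eqref{eq:adm} holds in cases (i) and (ii).

In case (iii) fix a large $j_0$. For $j_0\le j\le m$ the product in \eqref{eq:fm} telescopes as in \eqref{eq:tel}. Together with $d_j$ it leaves a fixed number of factors $(1-wq^j)^{\pm1}$ and $(1-wq^m)^{\pm1}$ with $|wq^{j_0}|<1$, and we expand these by geometric series. For $m\ge j_0$ the terms with $j<j_0$ are constant multiples of the term $j=j_0$ with $d_{j_0}$ omitted. The terms with $m<j_0$ contribute a polynomial in $x$. Condition \eqref{eq:adm} holds because $2\binom{m+1}2-\binom j2\ge\binom{m+1}2$.
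\end{proof}

Now let $A_n=r(q^n)B_n$ be as in (c).

\subsubsection*{Types I, III and IV}
Here $B_n$ has a nonzero limit, so convergence forces $r(0)=0$. Since $(q)_{2n}=\prod_{e\in\mathcal E}(e)_n$, the sequence $q^nB_n$ is covered by case (i) or (iii) of Proposition \ref{prop:base}. We then apply Proposition \ref{prop:closure} with $r(u)/u$.

\subsubsection*{Type II with $|S|=2$}
We have $B_n=\prod_{i<n}(q^i-a)(q^i-b)$, where $S=\{1/a,1/b\}$ and $b\notin q^{\Z}$. Replacing $b$ by $bq^j$ multiplies $B_n$ by $r_j(q^n)$, where $r_j$ is a unit of $\mathcal R$ of order $j$ at $0$. So we may assume that $A_n=r(q^n)q^nB_n$ with $r(0)\ne0,\infty$. Convergence now means that $|qab|<1$, and both propositions apply.

\subsubsection*{Type II with $|S|\le1$}
We have $B_{n+1}/B_n=q^n(q^n-a)$ with $a\in\{0\}\cup\pm q^{\Z/2}$. The two propositions give (a) when $r(0)=0$. By linearity it remains to treat $F_j=\sum_nq^{-jn}B_n\phi_n$ for $j\ge0$. From \eqref{eq:rec},
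\[
F_j-(z+z^{-1})F_{j-1}+F_{j-2}=\phi_{-1}+q^{-j}(F_{j-2}-aF_{j-1}).
\]
By the triple product identity, $(zq,z^{-1}q,q)_\infty\phi_{-1}$ is a Hecke series. Since (a) holds for $F_{-1}$ and $F_{-2}$, it holds for every $F_j$ by induction. Thus (c) implies (a).

\section{A $q$-difference equation}\label{sec:qdiff}

From now on we assume (b). In this section we turn this assumption into an equation for $\rho$. A \emph{monomial operator} is an operator $X=wz^\alpha T^\beta$, where $Tg(z)=g(qz)$, $w$ is a monomial, and $\alpha$, $\beta$ are integers, not both zero, with $\beta\ge0$.

\begin{prop}\label{prop:ann}
There is a finite set $\mathcal X$ of monomial operators with the following property. For every $M\ge1$, the function $f=F_A/(1-z)$ is annihilated by a product of operators $1-q^jX^M$ with $X\in\mathcal X$ and $j\in\Z$.
\end{prop}

\begin{proof}
Given a finite nonempty set $\mathcal Y$ of monomial operators, let $\mathcal V_0=0$. Let $\mathcal V_i$ be the span, over functions of $q$, of all meromorphic $g$ on $\C^*$ such that $(1-q^jX)g\in\mathcal V_{i-1}$ for some $X\in\mathcal Y$ and $j\in\Z$. The operators $z^{\pm1}$ and $T^{\pm1}$ commute with $X$ up to integral powers of $q$. Hence they preserve each $\mathcal V_i$, and $\mathcal V_{i-1}\subseteq\mathcal V_i$.

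First we show that each sum \eqref{eq:hecke} lies in some $\mathcal V_i$ if $\mathcal Y$ is large enough. We use induction on $d$ and, for fixed $d$, on $\deg P$. Write the sum as $\Sigma(P)=\sum_{\mathcal C}P(\bn)h(\bn)$. The condition that
\[
Q(\bn+\bv)-Q(\bn)-\beta\ell(\bn)
\]
be independent of $\bn$ consists of $d$ homogeneous linear equations in the $d+1$ unknowns $(\bv,\beta)$. Take a nonzero integer solution with $\beta\ge0$. Then $h(\bn+\bv)=Xh(\bn)$, where $X=wz^\alpha T^\beta$ is either a monomial operator or a monomial.

The sets $\mathcal C\setminus(\mathcal C+\bv)$ and $(\mathcal C+\bv)\setminus\mathcal C$ are finite disjoint unions of sets of integer points of rational polyhedra lying in hyperplanes. To see this, sort their points by the first defining inequality that fails and by the value of its linear form. So, modulo sums \eqref{eq:hecke} in fewer variables,
\[
(1-X)\Sigma(P)\equiv\Sigma(\nabla P),\qquad\nabla P(\bn)=P(\bn)-P(\bn-\bv).
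\]
If $X$ is a monomial operator, we add it to $\mathcal Y$. If $X$ is a monomial other than $1$, we divide by $1-X$. If $X=1$, then $\bv\ne0$, so $P=\nabla P^*$ for some polynomial $P^*$, and $\Sigma(P)\equiv0$. In each case the induction hypothesis gives the claim. For $d=0$ the same argument applies with no error terms.

Next we show that every element of $\mathcal V_i$ is annihilated by a product of operators $1-q^jX^M$ with $X\in\mathcal Y$. For $X\in\mathcal Y$ consider the span of the eigenvectors of $X$ in $\mathcal V_i/\mathcal V_{i-1}$ with eigenvalues in $q^{\Z}$. These subspaces are stable under $z^{\pm1}$ and $T^{\pm1}$, and their sum is $\mathcal V_i/\mathcal V_{i-1}$. A product of operators $1-q^{jM}X^M$ removes the component belonging to $X$ and keeps the other components in their subspaces. We do this for each $X$ in turn and then use induction on $i$.

Finally, after clearing denominators in (b), we find that $\Theta f\prod_k(1-w_kz)$ lies in some $\mathcal V_i$. Hence so does $\Theta f\prod_k(1-w_k^Mz^M)$. We apply the previous paragraph with $\beta_0M$ in place of $M$. The proposition follows, with $\mathcal X$ consisting of the $w_kz$ and the monomial operators $\Theta^{-1}X^{\beta_0}\Theta$ for $X\in\mathcal Y$.
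\end{proof}

Fix $M$, and write the product in Proposition \ref{prop:ann} as $L=\sum_{j=0}^JL_j(z)T^j$. Its order $J$ is a multiple of $M$. Let $E_i=(1-uq^iz)(1-uq^iz^{-1})$ and
\[
\Lambda(u,z)=E_1\cdots E_J\sum_{j=0}^JL_j(z)\prod_{i=0}^{j-1}\frac{u-zq^i}{1-zuq^{i+1}} .
\]
This is a polynomial in $u$ and $z^{\pm1}$ over the ring $\C[q^{\Q}]$ spanned by the monomials. By \eqref{eq:rec} and \eqref{eq:shift},
\begin{equation}
L\psi_n=\Lambda(q^n,z)\,\psi_{n+J}.
\label{eq:Lpsi}
\end{equation}
Each $E_i$ is linear in $z+z^{-1}$ with leading coefficient $-uq^i$. So for $\delta=0,1$ there is a unique finite expansion
\begin{equation}
z^{\delta M}\Lambda(u,z)+z^{-\delta M}\Lambda(u,z^{-1})=\sum_{k=0}^{k_0}\pi_{\delta,k}(u)\,E_JE_{J-1}\cdots E_{J-k+1},
\label{eq:newton}
\end{equation}
with $\pi_{\delta,k}\in\C[q^{\Q}][u^{\pm1}]$. For $k\in\Z$ define $\rho_k$ by $\rho_0=1$ and $\rho_{k+1}(u)=\rho_k(u)\rho(uq^k)$.

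\begin{prop}
For $\delta=0,1$ we have
\begin{equation}
\sum_{k=0}^{k_0}\pi_{\delta,k}(uq^k)\,\rho_k(u)=0 .
\label{eq:rho}
\end{equation}
\end{prop}

\begin{proof}
We have $Lf=0$ and $\phi_n(z^{-1})=\phi_n(z)$. Therefore \eqref{eq:Lpsi}, \eqref{eq:newton} and \eqref{eq:rec} give
\[
\sum_{n=0}^\infty A_n\sum_{k=0}^{k_0}\pi_{\delta,k}(q^n)\,\phi_{n+J-k}(z)=0 .
\]
Fix $q$ and let $z\to-\infty$. For every integer $n$ we have $0<\phi_{n+1}\le\phi_n$ and $\phi_n\sim q^{-\binom{n+1}2}|z|^{-n}$. The left side of \eqref{eq:newton} is $O(|z|^{k_0})$ uniformly for $0\le u\le1$. So the terms with $n\ge N$ contribute $O(|z|^{k_0-N-J})$.

The other terms form a finite linear combination of the $\phi_i$. In it, the coefficient of $\phi_i$ must therefore vanish for $i<N+J-k_0$. Taking $i=n+J$ and $N$ large, we obtain
\[
\sum_k\pi_{\delta,k}(q^{n+k})A_{n+k}=0\qquad(n\ge0).
\]
Thus \eqref{eq:rho} holds at $u=q^n$ for all large $n$, and hence identically.
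\end{proof}

\section{Roots of unity}\label{sec:roots}

In this section we show that $A_n$ is a rational multiple of a sequence of type I, II, III or IV. We do this by reducing $\rho_M$ at primitive $M$th roots of unity. These reductions are the curvatures used by Di Vizio \cite{DV} and by Di Vizio and Hardouin \cite{DH} in their work on the $q$-analogue of Grothendieck's conjecture.

Let $M$ and $h$ be coprime positive integers. The homomorphism $\C[q^{\Q}]\to\C$ given by $q^\alpha\mapsto\exp(2\pi i\alpha h/M)$ extends to a place $\K\to\C\cup\{\infty\}$. We fix one such place and denote it by $y\mapsto\bar y$. Thus $\bar q$ has order $M$. Statements about large $M$ are meant for all $h$. The minimal polynomial of a given $y\in\K^*$ over $\C[q]$ shows that $\bar y\ne0,\infty$ for large $M$.

We need the theorem of Ihara, Serre and Tate \cite{La}. It states that an irreducible curve in $(\C^*)^2$ with infinitely many points whose coordinates are roots of unity has an equation $x^iy^j=\zeta$, with $\zeta$ a root of unity. Applied to the curve relating $q$ and $y\in\K^*$, it gives
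\begin{equation}
\text{if $y$ is not a monomial, then $\bar y$ is not a root of unity for large $M$.}
\label{eq:lang}
\end{equation}

Write
\[
\rho(u)=\mu u^\tau\prod_i(1-a_iu)^{m_i},\qquad s=\sum_im_i,
\]
where $\mu,a_i\in\K^*$ and $\tau,m_i\in\Z$. For large $M$ we have $\overline{\rho_M}(u)=\sigma(u^M)$, where
\[
\sigma(U)=\bar\mu^M\bigl((-1)^{M-1}U\bigr)^\tau\prod_i(1-\bar a_i^MU)^{m_i}.
\]

\begin{prop}\label{prop:sigma}
For large $M$, either $\sigma(U)$ or $U^2\sigma(1/U)$ is one of
\begin{gather}
(1-U)^i(1+U)^j\qquad(0\le i,j\le2,\ |i-j|\le1),\label{eq:list1}\\
(1-WU)(1-U/W),\qquad\frac{(1-U^2)^2}{(1-WU)(1-U/W)}.\label{eq:list2}
\end{gather}
Here $W$ is a root of unity times $\bar w^M$, where $w$ lies in a finite set of monomials independent of $M$ and $h$.
\end{prop}

\begin{proof}
Let $U=u^M$, $Z=z^M$ and
\[
E=(1-UZ)(1-U/Z),\qquad Y=\frac{U-Z}{1-UZ}.
\]
After reduction $z^M$ and $T^M$ commute. Any $M$ consecutive $E_i$ have product $E$, and any $M$ consecutive factors $(u-zq^i)/(1-zuq^{i+1})$ have product $Y$. Hence
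\begin{equation}
\bar\Lambda=E^{J/M}\prod\bigl(1-\eta\,\bar w^MZ^\alpha Y^\beta\bigr)=:G(U,Z),
\label{eq:G}
\end{equation}
where in each factor $\eta$ is a root of unity and $wz^\alpha T^\beta\in\mathcal X$.

Since $G$ is a Laurent polynomial, we can write
\[
Z^\delta G(U,Z)+Z^{-\delta}G(U,1/Z)=\sum_ig_{\delta,i}(U)E^i .
\]
Comparing this with the reduction of \eqref{eq:newton}, we see that $\bar\pi_{\delta,iM}=g_{\delta,i}(U)$ and that the other $\bar\pi_{\delta,k}$ vanish. So \eqref{eq:rho} reduces to $\sum_ig_{\delta,i}(U)\sigma(U)^i=0$.

Now let $Z$ denote a root, algebraic over $\C(U)$, of
\begin{equation}
(1-UZ)(1-U/Z)=\sigma(U).
\label{eq:curve}
\end{equation}
Then $Z^\delta G(U,Z)+Z^{-\delta}G(U,1/Z)=0$ for $\delta=0,1$. It follows that $G(U,Z)=0$, whether or not $Z=\pm1$. Since $\sigma\ne0$, the element $Y$ is finite and nonzero, and \eqref{eq:G} gives a relation
\begin{equation}
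\eta\,\bar w^MZ^\alpha Y^\beta=1,\qquad(\alpha,\beta)\ne(0,0).
\label{eq:toric}
\end{equation}
We also have $U(1+ZY)=Z+Y$.

\subsubsection*{Case 1} $Z$ or $Y$ is a constant $W$.
If $Z=W$, then \eqref{eq:curve} gives the first function in \eqref{eq:list2}. If $Y=W$, then $Z=(U-W)/(1-UW)$ and we get the second. If both are constant, then $1+ZY=Z+Y=0$, so $W=\pm1$. If only one is constant, then \eqref{eq:toric} involves only that one. In each event $W$ has the stated form.

\subsubsection*{Case 2} Neither is constant.
Then $1+ZY\ne0$ and $\alpha\beta\ne0$. By \eqref{eq:toric} we may write $Z=c_1t^i$ and $Y=c_2t^{-j}$, where $i>0$, $j\ne0$, $\gcd(i,j)=1$ and $t$ is a product of powers of $Z$ and $Y$. Replacing $U$, $Y$ and the function $\sigma$ by $1/U$, $1/Y$ and $U^2\sigma(1/U)$ preserves \eqref{eq:curve} and the definition of $Y$. So we may assume that $j>0$.

The function $U=(Z+Y)/(1+ZY)$ of $t$ has poles of order $\min(i,j)$ at $0$ and at $\infty$. Its degree is $[\C(U,Z):\C(U)]\le2$. Therefore $\min(i,j)=1$, the degree is $2$, and there are no other poles.

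If $i=j=1$, then $c=ZY$ is constant and the minimal equation of $Z$ is $Z^2-(1+c)UZ+c=0$. Comparison with \eqref{eq:curve} gives $c=1$ and $\sigma=1-U^2$.

If $i\ne j$, then $Z+Y$ must vanish at each of the $|i-j|$ nonzero roots $t$ of $1+ZY$. At such a root $(Z,Y)=\pm(1,-1)$, and $(Z,Y)$ determines $t$. Hence $|i-j|\le2$. After rescaling $t$ we have $Z=\varepsilon t^i$ and $Y=-\varepsilon t^{-j}$ with $\varepsilon=\pm1$. From \eqref{eq:curve} we find
\[
\begin{array}{c|c|c}
(i,j)&U&\sigma\\ \hline
(1,3)&\varepsilon(t+t^{-1})&1\\
(1,2)&\varepsilon(t+1+t^{-1})&1+\varepsilon U\\
(2,1)&-\varepsilon(t+1+t^{-1})&(1-U^2)(1+\varepsilon U)\\
(3,1)&-\varepsilon(t+t^{-1})&(1-U^2)^2
\end{array}
\]
All of these are of the form \eqref{eq:list1}.
\end{proof}

Let $D=\sum m_i[a_i]$, a formal sum of elements of $\K^*/q^{\Z}$, and let $D(w)$ be the multiplicity of $[w]$. The set $\mathcal E$ represents the four elements of order at most two in this group. We write $[S]=\sum_{e\in S}[e]$.

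\begin{prop}\label{prop:D}
The sum $D$ is one of
\[
[S],\qquad[w]+[w^{-1}],\qquad[\mathcal E]-[w]-[w^{-1}],
\]
where $S\subseteq\mathcal E$ and $w$ is a monomial.
\end{prop}

\begin{proof}
For a pair $v=(v_1,v_2)$ of positive integers let
\[
\chi_v(cq^\alpha)=c^{v_1}\exp(2\pi i\alpha v_2).
\]
If $v=(gM,gh)$ with $M$ and $h$ coprime, then $\chi_v(w)=\bar w^{Mg}$. Only $O(N\log N)$ pairs in $[1,N]^2$ have $M$ below a given bound. So a statement true for large $M$ holds for almost all $v$, in the sense of density.

For a finite real formal sum $\Delta$ of monomials modulo $q^{\Z}$, let
\[
\chi_v\Delta=\sum_w\Delta(w)[\chi_v(w)],\qquad\hat\Delta(v)=\sum_w\Delta(w)\chi_v(w).
\]
If all the constants $c$ that occur have modulus $1$, then orthogonality of characters gives
\begin{equation}
\sum_w\Delta(w)^2=\lim_{N\to\infty}N^{-2}\sum_{v\in[1,N]^2}|\hat\Delta(v)|^2 .
\label{eq:pars}
\end{equation}
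When we deduce the form of $\Delta$ from that of the $\chi_v\Delta$, we may always assume that $|c|=1$. Indeed, the group generated by the roots of unity and finitely many constants is the direct product of the roots of unity and a free abelian group of finite rank. It embeds in the unit circle by a map that fixes the roots of unity, and this map is compatible with every $\chi_v$.

We first show that $D$ involves only monomials. Suppose that $a\in\K^*$ is not a monomial, and consider those $a_i$ of the form $aw_i$ with $w_i$ a monomial. Let $M$ be large. By \eqref{eq:lang}, $\bar a_i^M\ne\bar a_j^M$ whenever $a_j$ is not of this form. By \eqref{eq:lang} and Proposition \ref{prop:sigma}, $\bar a_i^{-M}$ is neither a zero nor a pole of $\sigma$. So the factors of $\sigma$ arising from these $a_i$ cancel among themselves. Thus $\Delta=\sum m_i[w_i]$ satisfies $\chi_v\Delta=0$ for almost all $v$, and $\Delta=0$ by \eqref{eq:pars}.

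Call $v$ \emph{odd} if $v_1$ and $v_2$ are not both even. By Proposition \ref{prop:sigma}, for almost all odd $v$ the sum $\chi_vD$ has one of the forms
\begin{equation}
i[1]+j[-1],\qquad[W]+[W^{-1}],\qquad2[1]+2[-1]-[W]-[W^{-1}],
\label{eq:forms}
\end{equation}
with $i$ and $j$ as in \eqref{eq:list1}. We have $s=i+j$ in the first case and $s=2$ in the others.

Now let $\Delta=D-\frac12[\mathcal E]$. Then $\hat\Delta(v)=\hat D(v)$ for odd $v$, and $\hat\Delta(v)=\hat D(v)-2$ otherwise. For odd $v$ let
\[
\Phi(v)=\sum_{k=0}^\infty4^{-k}|\hat\Delta(2^kv)|^2 .
\]
The odd pairs have density $3/4$ and $\hat\Delta$ is bounded. So the right side of \eqref{eq:pars} is $3/4$ times the mean of $\Phi$ over the odd pairs. In the first case of \eqref{eq:forms},
\[
\Phi(v)=(i-j)^2+\tfrac13(s-2)^2=\begin{cases}4/3,&s\ne2,\\0,&s=2.\end{cases}
\]
In the other two cases write $W=\exp(i\theta)$. Then
\[
\Phi(v)=4\cos^2\theta+4\sum_{k\ge0}4^{-k}\sin^4(2^k\theta)=4,
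\]
since the sum telescopes by $\sin^4x=\sin^2x-\frac14\sin^22x$. Therefore
\begin{equation}
\sum_{e\in\mathcal E}D(e)(D(e)-1)+\sum_{w\notin\mathcal E}D(w)^2=\sum_w\Delta(w)^2-1
\le\begin{cases}0,&s\ne2,\\2,&s=2.\end{cases}
\label{eq:bound}
\end{equation}

By Proposition \ref{prop:sigma}, $\chi_vD$ is invariant under inversion for almost all $v$. Hence $D(w)=D(w^{-1})$ by \eqref{eq:pars}, and the left side of \eqref{eq:bound} is $0$ or $2$. If it is $0$, then $D=[S]$. If it is $2$, then $s=2$ and there are two possibilities. Either $D=[S]\pm([w]+[w^{-1}])$ with $w\notin\mathcal E$, or $D$ is supported on $\mathcal E$ with one multiplicity equal to $2$ or $-1$ and the others equal to $0$ or $1$. The condition $s=2$ leaves only the forms stated.
\end{proof}

\begin{prop}\label{prop:class}
We have $A_n=r(q^n)B_n$ for large $n$, where $r\in\K(u)$ and $B_n$ is of type {\rm I}, {\rm II}, {\rm III} or {\rm IV}.
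\end{prop}

\begin{proof}
Two rational functions with the same $D$, the same $\tau$ and the same $\mu$ modulo $q^{\Z}$ differ by a factor $r(qu)/r(u)$. So it remains to find $\tau$ and $\mu$.

Let $\mu^*=\mu\prod(-a_i)^{m_i}$, so that $\rho\sim\mu^*u^{\tau+s}$ at infinity. The functions \eqref{eq:list1} and \eqref{eq:list2} equal $1$ at $U=0$. So for each large $M$ and each $h$,
\begin{equation}
\tau=0\ \text{ and }\ \bar\mu^M=1,\qquad\text{or}\qquad\tau=2-s\ \text{ and }\ \overline{\mu^*}^{\,M}=1 .
\label{eq:alt}
\end{equation}
Note that if $\bar y^M=1$ for all large $M$, then $y\in q^{\Z}$. Indeed $y=cq^\alpha$ by \eqref{eq:lang}, and $h=1$ gives $c^M\exp(2\pi i\alpha)=1$ for all large $M$.

Suppose that $s\ne2$. Then $D=[S]$, and the same alternative in \eqref{eq:alt} holds for all $M$ and $h$. The first gives $\mu\in q^{\Z}$ and type I. The second gives $\mu^*\in q^{\Z}$ and type II, since convergence requires $\tau\ge0$.

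Suppose that $s=2$, so that $\tau=0$. For the last two forms in Proposition \ref{prop:D} we have $\mu^*\equiv\mu$ modulo $q^{\Z}$. Then $\mu\in q^{\Z}$, and we get type III or IV.

Otherwise $D=[e]+[e']$ with distinct $e,e'\in\mathcal E$, and $\mu^*\equiv\mu ee'$. Both alternatives give $\bar\mu^{2M}=1$, so $\mu^2\in q^{\Z}$. We can choose the parities of $M$ and $h$ so that the kernel of $\chi_{(M,h)}$ on the four classes in $\mathcal E$ is $\{1,ee'\}$. Then \eqref{eq:alt} shows that $\mu$ lies in this kernel. Hence $\mu\equiv1$ or $\mu^*\equiv1$, which gives type I or II.
\end{proof}

\section{The poles of the rational factor}\label{sec:poles}

In this section we show that the function $r$ in Proposition \ref{prop:class} can be taken in $\mathcal R$. We follow orders of vanishing along an orbit $u_0q^{\Z}$, an idea familiar from van Hoeij's work on recurrences \cite{vH}.

\begin{prop}\label{prop:nu}
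Let $u_0\in\K^*$ with $u_0^2\notin q^{\Z}$, and let $\nu(n)=\ord_{u_0}\rho_n$ for $n\in\Z$. Then $\nu$ attains its minimum at infinitely many $n$.
\end{prop}

\begin{proof}
The function $\nu$ is eventually constant in both directions, so it has a minimum $\nu_0$. Let $A'_n$ be the coefficient of $(u-u_0)^{\nu_0}$ in the Laurent expansion of $\rho_n$. Suppose that only finitely many $A'_n$ are nonzero.

Take $M=1$ in \eqref{eq:rho}, replace $u$ by $uq^n$, and multiply by $\rho_n(u)$. We obtain
\begin{equation}
\sum_k\pi_{\delta,k}(u_0q^{n+k})A'_{n+k}=0\qquad(n\in\Z,\ \delta=0,1).
\label{eq:Aprime}
\end{equation}
Define $\tilde\phi_n\in\K(z)$ by $\tilde\phi_0=1$ and $\tilde\phi_{n-1}=(1-u_0q^nz)(1-u_0q^nz^{-1})\tilde\phi_n$, and let
\[
\Gamma(z)=\sum_nA'_n\,\Lambda(u_0q^n,z)\,\tilde\phi_{n+J}(z).
\]
We multiply \eqref{eq:Aprime} by $\tilde\phi_{n+J}$ and sum over $n$. By \eqref{eq:newton} this gives $z^\delta\Gamma(z)+z^{-\delta}\Gamma(z^{-1})=0$ for $\delta=0,1$. Hence $\Gamma=0$.

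Define an operator on $\K(z)$ by
\[
\tilde Tg(z)=\frac{u_0-z}{1-qu_0z}\,g(qz).
\]
Then $\tilde Tz=qz\tilde T$ and
\[
\tilde T\tilde\phi_n=\frac{u_0q^n-z}{1-zu_0q^{n+1}}\,\tilde\phi_n .
\]
As in \eqref{eq:Lpsi}, the equation $\Gamma=0$ says that $L$, with $\tilde T$ in place of $T$, annihilates $\sum A'_n\tilde\phi_n$. This rational function is nonzero, since the $\tilde\phi_n$ have distinct orders at infinity. So one factor $1-wz^\alpha\tilde T^\beta$ of $L$ annihilates a nonzero $g\in\K(z)$. Necessarily $\beta>0$, and
\[
wz^\alpha\,\frac{g(q^\beta z)}{g(z)}\prod_{i=0}^{\beta-1}\frac{u_0-zq^i}{1-zu_0q^{i+1}}=1 .
\]
Since $u_0^{-1}\notin u_0q^{\Z}$, the orders of the left side at the points of $u_0q^{\Z}$ add up to $\beta$. This is a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Let $u_0^2\notin q^{\Z}$, and define $\nu_B$ from $B$ as $\nu$ was defined from $A$. Then
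\[
\nu(n)+\ord_{u_0}r=\nu_B(n)+\ord_{u_0q^n}r .
\]
The last term vanishes for large $|n|$. So Proposition \ref{prop:nu} gives
\begin{equation}
\ord_{u_0q^n}r\ge\min\nu_B-\nu_B(n)\qquad(n\in\Z).
\label{eq:ord}
\end{equation}
If the ratio $B_{n+1}/B_n$, as a function of $u$, has no zero or pole in $u_0q^{\Z}$, then $\nu_B=0$ and $r$ has no pole in this orbit.

Otherwise $B$ is of type III or IV with $a^2\notin q^{\Z}$. The orbits of $1/a$ and $1/b$ are then distinct, and by symmetry we may take $u_0=1/a$.

For type III, $\nu_B(n)$ is $1$ for $n\ge1$ and $0$ otherwise. By \eqref{eq:ord} the poles of $r$ in this orbit are simple and lie among the points $q^n/a$ with $1\le n\le N$, for some $N$. Replacing $a$ by $aq^{-N}$ multiplies $r$ by a constant times $(auq^{-N})_N$, which removes them.

For type IV, $\nu_B(n)$ is $-1$ for $n\ge1$ and $0$ otherwise. The poles are simple and lie among the points $q^n/a$ with $-N<n\le0$. Replacing $a$ by $aq^N$ multiplies $r$ by a constant times $(au)_N$, which removes them.

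After treating $b$ in the same way we have $r\in\mathcal R$. Thus (b) implies (c), and Theorem \ref{thm:main} is proved.

\section{Concluding remarks}

Theorem \ref{thm:main} decides whether an identity exists, but it does not give the least number of summation variables. For example, we have not shown that the triple sum in \eqref{eq:V} cannot be replaced by a double sum. The theorem also makes no assertion about modularity, since Hecke series include partial and false theta functions.

The spt-crank functions in \cite{Ga15} lead to series $\sum A_n(z,z^{-1})_n$, in which $z$ appears in the numerator. Proposition \ref{prop:ann} does not depend on the shape \eqref{eq:F}, and it would be natural to look for the corresponding list for these series.

\end{document}
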